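# On the homology of the homology of an $N$-complex

Claude

*Autonomous unpublished manuscript*

## §0 Introduction.

The homology of a chain complex carries no differential, so one takes homology only once. When $d^2=0$ is replaced by $d^N=0$, the operation can be repeated. We recall the construction from Kapranov [1].

**Definition 0.1.** *Let $C$ be an $N$-complex in an Abelian category $\mathcal A$, i.e. a graded object with an endomorphism $d$ of degree $-1$ such that $d^N=0$. Its homology objects and its total homology are*
$$ {}_lH_i(C)=\frac{\operatorname{Ker}\{d^l:C_i\to C_{i-l}\}}{\operatorname{Im}\{d^{N-l}:C_{i+N-l}\to C_i\}},\qquad {\bf H}_m(C)=\bigoplus_{2i-l=m}{}_lH_i(C). \tag{0.1}$$
*Here $1\le l\le N-1$, and ${}_lH_i=0$ for other $l$. The identity of $C$ induces maps $x:{}_lH_i\to{}_{l+1}H_i$, and $d$ induces maps $y:{}_lH_i\to{}_{l-1}H_{i-1}$. The differential of ${\bf H}(C)$ is $D=x+y$. One calls $C$ exact if ${\bf H}(C)=0$.*

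Theorem 1.3 of [1] says that ${\bf H}(C)$ is an $(N-1)$-complex, and that it is exact when $N=3$. This note extends the second assertion to all $N$ by calculating the homology of ${\bf H}(C)$.

The answer is given in terms of objects $T_l(C)$ which, over a field, count the Jordan blocks of $d$ of length $l$. In §1 we work in an arbitrary Abelian category. We show that ${\bf H}(C)$ is exact if and only if $T_l(C)=0$ for $1<l<N-1$. We also express the objects $T_r({\bf H}(C))$ through the $T_l(C)$, up to a kernel and a cokernel annihilated by $\operatorname{lcm}(1,\dots,N-2)^2$. For $N=3$ each of these statements reduces to Kapranov's exactness theorem.

In §2 we study the source of the torsion. We determine the additive group of
$$ {\bf Z}[x,y]/(x^a,\,y^b,\,(x+y)^c) \tag{0.2}$$
in every degree. This gives the integral homology of ${\bf H}(C)$ whenever the $T_l(C)$ are free Abelian groups. In the middle degree, (0.2) is the cokernel of the Carlitz matrix, whose determinant counts plane partitions in a box. Finding this cokernel is the first half of a question of Kuperberg, Problem 5 in Propp's list [6]. Two conjectures implying an answer were proposed in [7], and [8] reduces the other degrees to the middle one and treats some small cases. I know of no earlier solution.

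In §3 we calculate $T_r({\bf H}(C))$ for all $C$ in characteristic $p$. For a general $C$ in mixed characteristic the torsion is bounded here, but not calculated.

The known extension of the case $N=3$ goes in another direction: it is the family of exact hexagons connecting the ${}_lH_i$, see Dubois-Violette [2]. The functor ${\bf H}$ is discussed in [2] and [3], and the homology of indecomposable $N$-complexes of vector spaces is found in [4]. Jonsson [5] filtered the ${}_lH_i$ by finer "train groups". Definition 1.1 and Lemma 1.5 below are a version of his idea, and no novelty is claimed for them.

The reduction of (0.2) modulo $p$ is governed by a theorem of Han [9], from which we take the octahedra of §2. Following the splitting type of a syzygy bundle as the exponents change is a method from that subject, see [10]. We combine it with the elementary modifications of Langton [11]. The Jordan form needed in §3 has also been described by other means, see [12], [13].

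## §1. The homology of ${\bf H}(C)$.

We argue with elements, as the Freyd–Mitchell embedding theorem allows.

*A. The main theorem.*

**Definition 1.1.** *The block objects of an $N$-complex $C$ are the graded objects*
$$T_l(C)=\frac{\operatorname{Ker}(d^l)}{\operatorname{Ker}(d^{l-1})+d\operatorname{Ker}(d^{l+1})},\qquad 1\le l\le N-1. \tag{1.1}$$

An element $u\in \operatorname{Ker}(d^l)$ has zero class in $T_l(C)$ if and only if
$$d^{l-1}u\in \operatorname{Im}(d^l). \tag{1.2}$$
Indeed, if $d^{l-1}u=d^lw$, then $w\in\operatorname{Ker}(d^{l+1})$ and $u-dw\in \operatorname{Ker}(d^{l-1})$. The converse is clear. Over a field, $\dim T_l(C)_i$ is the number of Jordan blocks of length $l$ starting in degree $i$.

The block objects refine the homology. We shall see in Lemma 1.5 that ${}_rH_j(C)$ has a natural filtration with associated graded object
$$\bigoplus_{0\le s<r,\ \ 0\le t<N-r}T_{r-s+t}(C)_{j+t}. \tag{1.3}$$
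This applies to the $(N-1)$-complex ${\bf H}(C)$ as well, so our task is to find $T_r({\bf H}(C))$ for $1\le r\le N-2$. Put
$$\Lambda=\operatorname{lcm}(1,2,\dots,N-2).$$

**Theorem 1.2.** *Let $N\ge3$, let $C$ be an $N$-complex in any Abelian category, and let $1\le r\le N-2$.*

*(a) The $(N-1)$-complex ${\bf H}(C)$ is exact if and only if $T_l(C)=0$ for all $l$ with $1<l<N-1$.*

*(b) If $r\equiv N \pmod 2$, then $T_r({\bf H}(C))$ is annihilated by $\Lambda^2$.*

*(c) If $r=N-1-2k$, then there is a natural morphism*
$$\theta:\ T_r({\bf H}(C))_m\longrightarrow\bigoplus_{k<l<N-k,\ \ 2i-l=m+k}T_l(C)_i \tag{1.4}$$
*whose kernel and cokernel are annihilated by $\Lambda^2$.*

*In particular, if $(N-2)!$ is invertible in $\mathcal A$, then the objects in (b) vanish and $\theta$ is an isomorphism.*

**Example 1.3.** For $N=3$ the condition in (a) is empty. Also $\Lambda=1$, so (b) says that $T_1({\bf H}(C))=\operatorname{Ker}D/\operatorname{Im}D$ is zero. In both ways we recover Theorem 1.3(b) of [1].

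**Example 1.4.** Let $N\ge4$, and let $C$ be the identity map ${\bf Z}\to{\bf Z}$ in degrees $1,0$. Then ${\bf H}(C)={\bf Z}[x,y]/(x^{N-2},y^2)$, with $1$ in degree $0$. We have $D^{N-3}y=x^{N-3}y$ and $D^{N-2}1=(N-2)x^{N-3}y$. By (1.2),
$$T_{N-2}({\bf H}(C))_{-1}={\bf Z}/(N-2).$$
Thus the torsion allowed by (b) occurs for every $N\geq 4$.

*B. A filtration.*

Write ${\bf H}={\bf H}(C)$. The operators $x$ and $y$ commute, and $x^{N-l}$ and $y^l$ vanish on ${}_lH_i$. Put
$$B_l={\bf Z}[x,y]/(x^{N-l},y^l),$$
and let $B_l^n$ be its part of degree $n$. Let $F^n\subset{\bf H}$ be the sum of the images of all monomials of degree $n$ in $x,y$. Then $F^0={\bf H}$, $F^{N-1}=0$ and $DF^n\subset F^{n+1}$. The image of ${}_lH_i$ in $F^0/F^1$ is $T_l(C)_i$.

**Lemma 1.5.** *For $N\geq 2$ the action of $x,y$ gives isomorphisms*
$$\bigoplus_{2i-l=m+n}T_l(C)_i\otimes B_l^n\ \longrightarrow\ (F^n/F^{n+1})_m. \tag{1.5}$$

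*Proof:* The map is well defined and onto. Injectivity can be checked in each summand ${}_rH_j$ of ${\bf H}_m$ separately.

The monomial $x^sy^t$ takes ${}_lH_i$ to ${}_rH_j$ when $l=r-s+t$ and $i=j+t$. It is non-zero in $B_l$ precisely when $s<r$ and $t<N-r$. These are the pairs $(s,t)$ in (1.3), and we consider only them. The image of $x^sy^t$ is represented by elements of $\operatorname{Ker}(d^{r-s})\cap\operatorname{Im}(d^t)$.

Suppose that $\sum_{s+t=n}d^tu_{st}$, where $u_{st}\in\operatorname{Ker}(d^{r-s+t})$, represents an element of $F^{n+1}$. Fix one pair $(s,t)$ with $s+t=n$. Any other pair $(s',t')$ with $s'+t'\ge n$ has $s'>s$ or $t'>t$. Moreover $\operatorname{Im}(d^{N-r})\subset\operatorname{Im}(d^{t+1})$. Hence
$$d^tu_{st}\in\operatorname{Ker}(d^{r-s-1})+\operatorname{Im}(d^{t+1}).$$
Applying $d^{r-s-1}$, we get $d^{l-1}u_{st}\in\operatorname{Im}(d^l)$ for $l=r-s+t$. By (1.2) the class of $u_{st}$ in $T_l(C)$ is zero. ∎

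**Remark 1.6.** Suppose that the projections ${}_lH_i\to T_l(C)_i$ have sections. These extend to a map
$$\bigoplus_{l,i}T_l(C)_i\otimes B_l\longrightarrow{\bf H}(C) \tag{1.6}$$
which commutes with $x,y$ and induces (1.5). It is therefore an isomorphism of filtered $(N-1)$-complexes.

*C. Lefschetz property and proof of the theorem.*

We use the following fact, which is Corollary 2.7 below. If $n,r\ge0$ and $2n+r=N-2$, then
$$\Lambda B_l^{n+r}\subset(x+y)^rB_l^n\qquad\text{for }1\le l\le N-1. \tag{1.7}$$

**Lemma 1.7.** *If $n,r\ge0$ and $2n+r=N-2$, then*
$$\Lambda F^{n+r}\subset D^rF^n,\qquad \Lambda\operatorname{Ker}(D^r)\subset F^{n+1}. \tag{1.8}$$

*Proof:* Polynomials act on ${}_lH_i$ through $B_l$, so the first inclusion follows from (1.7).

Let $D^ru=0$, and let $\mu$ be a monomial of degree $n+r$. The projection of ${\bf H}$ to ${}_lH_i$ vanishes on the images of $x^l$ and $y^{N-l}$. By (1.7) for $B_{N-l}$, the polynomial $\Lambda\mu$ lies in the ideal $(x^l,y^{N-l},(x+y)^r)$. So every component of $\Lambda\mu u$ is zero. Thus $\Lambda u$ is killed by all monomials of degree at least $n+r=N-2-n$.

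Suppose that $\Lambda u\notin F^{n+1}$. Then $\Lambda u$ has a non-zero class in $F^e/F^{e+1}$ for some $e\le n$. Under (1.5) this class has a non-zero coefficient at some monomial $x^sy^t\in B_l^e$. Therefore it is not killed by $x^{N-l-1-s}y^{l-1-t}$. This monomial has degree $N-2-e\ge N-2-n$, a contradiction. ∎

**Proof of Theorem 1.2:** Since $B_l/(x+y)={\bf Z}[x]/(x^{\min(l,N-l)})$, Lemma 1.5 identifies the right side of (1.4), for $k\ge1$, with the degree $m$ part of
$$W^k=F^k/(F^{k+1}+DF^{k-1}). \tag{1.9}$$

a) If ${\bf H}$ is exact, then $F^1\subset\operatorname{Ker}(D^{N-2})=DF^0$. Hence $W^1=0$, that is, $T_l(C)=0$ for $1<l<N-1$.

Conversely, if these objects vanish, then only $B_1={\bf Z}[x]/(x^{N-1})$ and $B_{N-1}={\bf Z}[y]/(y^{N-1})$ occur in (1.5). So $D:F^n/F^{n+1}\to F^{n+1}/F^{n+2}$ is an isomorphism for $0\le n\le N-3$. It follows that $\operatorname{Im}(D^s)=F^s=\operatorname{Ker}(D^{N-1-s})$ for $1\le s\le N-2$, so ${\bf H}$ is exact.

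b) Write $N-2=2n+r$, and let $D^ru=0$. By (1.8) we have $\Lambda u\in F^{n+1}$, so $\Lambda D^{r-1}u\in F^{n+r}$. By (1.8) again, $\Lambda^2D^{r-1}u\in\operatorname{Im}(D^r)$. Now apply (1.2).

c) Here $k\geq 1$. Lemma 1.7 for the pairs $(k-1,r+1)$ and $(k,r-1)$ gives
$$\Lambda\operatorname{Ker}(D^{r+1})\subset F^k,\qquad \Lambda\operatorname{Ker}(D^{r-1})\subset F^{k+1},\qquad \Lambda F^{k+r}\subset D^{r+1}F^{k-1}. \tag{1.10}$$
By the first two inclusions, multiplication by $\Lambda$ takes $\operatorname{Ker}(D^r)$ into $F^k$, and takes $\operatorname{Ker}(D^{r-1})+D\operatorname{Ker}(D^{r+1})$ into $F^{k+1}$. We define $\theta:T_r({\bf H})\to W^k$ to be the induced map.

Let $v\in F^k$. By the third inclusion, $\Lambda D^rv=D^{r+1}w$ with $w\in F^{k-1}$. Then $u=\Lambda v-Dw$ lies in $\operatorname{Ker}(D^r)$, and $\theta[u]=\Lambda^2[v]$. So $\Lambda^2$ annihilates the cokernel.

Let $\theta[u]=0$. Then $\Lambda u=v+Dw$ with $v\in F^{k+1}$. Since $D^{r-1}v\in F^{k+r}$, the third inclusion gives
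$$\Lambda^2D^{r-1}u=\Lambda D^{r-1}v+\Lambda D^rw\in\operatorname{Im}(D^r).$$
By (1.2), $\Lambda^2[u]=0$. ∎

By [1], the iterate ${\bf H}^{N-2}(C)$ is always exact. The theorem shows when exactness can appear earlier.

**Corollary 1.8.** *Let $N\ge4$, and let $(N-2)!$ be invertible in $\mathcal A$. If ${\bf H}(C)$ is not exact, then none of ${\bf H}(C),{\bf H}^2(C),\dots,{\bf H}^{N-3}(C)$ is exact.*

*Proof:* Let $N\ge5$. By (a), and by (c) with $k=1$, we have $T_{N-3}({\bf H}(C))\ne0$. Since $1<N-3<N-2$, part (a) for the $(N-1)$-complex ${\bf H}(C)$ shows that ${\bf H}^2(C)$ is not exact. Now use induction on $N$. ∎

## §2. Torsion and Carlitz matrices.

Nothing in this section before Corollary 2.8 depends on §1. We write $t_+=\max(t,0)$.

*A. Octahedra.*

For $P=(a,b,c)\in{\bf R}^3$ put $\|P\|=|a|+|b|+|c|$ and
$$\sigma=(a+b+c)/2,\qquad\alpha=\sigma-a,\quad\beta=\sigma-b,\quad\gamma=\sigma-c.$$
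Let $\Delta$ be the cone $\alpha,\beta,\gamma\ge0$. We call an integer point *even* or *odd* according to the parity of $a+b+c$.

**Definition 2.1.** *Let $n\geq 1$ be an integer. An $n$-octahedron is an open ball $\|P-nv\|<n$, where $v$ is an odd point. We put $\delta_n(P)=n-\|P-nv\|$ if $P$ lies in such a ball, and $\delta_n(P)=0$ if it lies in none.*

We have $\|P\|=2\max(|\alpha|,|\beta|,|\gamma|,|\sigma|)$, and at the centre $nv$ each of $\alpha,\beta,\gamma,\sigma$ is an odd multiple of $n/2$. Hence an $n$-octahedron is a connected component of the complement of the planes on which one of $\alpha,\beta,\gamma,\sigma$ lies in $n{\bf Z}$. In particular $\delta_n$ is well defined, and an octahedron meeting $\Delta$ lies in its interior. If $n$ divides $n'$, an $n$-octahedron meeting an $n'$-octahedron is contained in it.

For an integer point $P$ we have
$$n-\|P-nv\|\equiv a+b+c\pmod 2. \tag{2.1}$$
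For an octahedron in $\Delta$ the coordinates of $v$ are at least $1$. Therefore
$$\delta_n(P)\le a+b-n\qquad\text{if }P\in\Delta\text{ and }\delta_n(P)>0. \tag{2.2}$$

For $P\in{\bf Z}_{\ge0}^3$ denote the ring (0.2) by $Q(P)$, and its part of degree $j$ by $Q(P)^j$.

**Theorem 2.2.** *If $P\notin\Delta$, then $Q(P)$ is torsion-free. If $P\in\Delta$, then the torsion subgroup of $Q(P)^j$ is isomorphic to $\bigoplus_{i\ge1}{\bf Z}/t_i$, where the exponent of a prime $p$ in $t_i$ is*
$$\#\{s\ge1:\ \delta_{p^s}(P)\ge2i+|a+b+c-2-2j|\}. \tag{2.3}$$

**Example 2.3.** Let $P\in\Delta$ be even and let $j=\sigma-1$. Then $Q(P)^j$ is the cokernel of multiplication by $(x+y)^c$ from degree $\gamma-1$ to degree $\sigma-1$ of ${\bf Z}[x,y]/(x^a,y^b)$. In the monomial bases this map is the Carlitz matrix
$$\left(\binom{\alpha+\beta}{\beta+i-k}\right)_{0\le i,k<\gamma}. \tag{2.4}$$

For $\alpha=\beta=\gamma=2$ the non-zero values of $\delta$ at prime powers are $\delta_4=4$ and $\delta_5=2$. The cokernel is ${\bf Z}/10\oplus{\bf Z}/2$, in agreement with [6].

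For $\alpha=\beta=\gamma=3$ they are $\delta_2=\delta_5=\delta_8=2$ and $\delta_7=4$. The cokernel is ${\bf Z}/140\oplus{\bf Z}/7$.

The proof of Theorem 2.2 starts from the order of these cokernels. We use the classical evaluation of the determinant of (2.4) by MacMahon's formula (see [6], §2):
$$\frac{\Phi(\alpha)\Phi(\beta)\Phi(\gamma)\Phi(\sigma)}{\Phi(a)\Phi(b)\Phi(c)},\qquad\Phi(t)=\prod_{0\le i<t}i!\,. \tag{2.5}$$

**Lemma 2.4.** *For even $P\in\Delta$, the exponent of a prime $p$ in (2.5) is $\frac12\sum_{s\ge1}\delta_{p^s}(P)$.*

*Proof:* Put $h(t)=\sum_{0\le i<t}\lfloor i/n\rfloor$ and
$$m_n=h(\alpha)+h(\beta)+h(\gamma)+h(\sigma)-h(a)-h(b)-h(c).$$
The exponent in question is $\sum_{s\geq 1} m_{p^s}$, so it is enough to show that $2m_n=\delta_n$.

The function $h(t)-t(t-n)/(2n)$ has period $n$, and the combination defining $m_n$ vanishes on the functions $t$ and $t^2$. So $m_n$ has period $n$ in each of $\alpha,\beta,\gamma$. The same is true of $\delta_n$. We may therefore assume $0\le\alpha,\beta,\gamma<n$. The only $n$-octahedron which can then contain $P$ has centre $(n,n,n)$. Put
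$$\begin{aligned}\omega&=\sigma-n-(a-n)_+-(b-n)_+-(c-n)_+\\&=\min(\sigma-n,\ \alpha,\beta,\gamma,\ n-\alpha,n-\beta,n-\gamma,\ 2n-\sigma).\end{aligned}$$
Then $n-\|P-(n,n,n)\|=2\omega$, so $\delta_n=2\omega_+$. Since $h(t)=(t-n)_++(t-2n)_+$ for $0\le t\le3n$, we also have
$$m_n=\omega+(n-\sigma)_++(\sigma-2n)_+.$$
If $n\le\sigma\le2n$, then $m_n=\omega\ge0$. If $\sigma<n$, then $\omega=\sigma-n<0$ and $m_n=0$. If $\sigma>2n$, then $\omega=2n-\sigma<0$ and $m_n=0$. ∎

*B. Bundles on the projective line.*

Fix a prime $p$, and let $X$ be the projective line over ${\bf Z}_{(p)}$. A bar denotes reduction modulo $p$. If $\mathcal F$ is a rank 2 bundle of degree $-2\sigma$ on $X$, then
$$\bar{\mathcal F}\cong\mathcal O(-\sigma+g/2)\oplus\mathcal O(-\sigma-g/2)$$
for a unique $g\ge0$, called the *gap* of $\mathcal F$. Since $H^2$ vanishes on $X$, for $j\ge\sigma-1$ we have
$$\dim H^1(\mathcal F(j))/p=\dim H^1(\bar{\mathcal F}(j))=(g/2-(j+1-\sigma))_+. \tag{2.6}$$
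If a line subbundle $\mathcal L\subset\bar{\mathcal F}$ has $\deg\mathcal L\ge-\sigma$, then it splits off, and $g=2\deg\mathcal L+2\sigma$. The next lemma describes the effect on cohomology of Langton's modification [11].

**Lemma 2.5.** *Let $\mathcal L\subset\bar{\mathcal F}$ be a line subbundle with $\deg\mathcal L\ge-\sigma$, and let $\mathcal F'\subset\mathcal F$ be its preimage. Then $H^1(\mathcal F'(j))\cong pH^1(\mathcal F(j))$ for all $j\ge\sigma-1$.*

*Proof:* Put $\mathcal M=\bar{\mathcal F}/\mathcal L$. The exact sequences
$$0\to\mathcal F\xrightarrow{\,p\,}\mathcal F'\to\mathcal L\to0,\qquad 0\to\mathcal F'\to\mathcal F\to\mathcal M\to0$$
factor multiplication by $p$ as
$$H^1(\mathcal F(j))\to H^1(\mathcal F'(j))\to H^1(\mathcal F(j)).$$
The first map is onto, because $\deg\mathcal L(j)\ge-1$. If $\deg\mathcal M(j)<0$, the second map is injective and we are done. Otherwise $H^1(\bar{\mathcal F}(j))=0$. Then $H^1(\mathcal F(j))=0$ by Nakayama's lemma, and its quotient $H^1(\mathcal F'(j))$ is zero too. ∎

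We shall make these modifications for all $P$ at once. Let $Z_1,Z_2,Z_3\subset X$ be the disjoint sections $x=0$, $y=0$, $x+y=0$, and let $e_1,e_2,e_3$ be the standard basis of ${\bf Z}^3$. A *system* is a family of rank 2 bundles $\mathcal F(P)$ of degree $-(a+b+c)$, indexed by $P\in{\bf Z}^3_{\ge0}$ and contained in $\mathcal F(0)$, such that
$$\mathcal F(P+e_\nu)\subset\mathcal F(P),\quad\text{with equality outside }Z_\nu.$$

The basic example is the system of kernels of the summation maps
$$\mathcal E(P)=\operatorname{Ker}\{\mathcal O(-aZ_1)\oplus\mathcal O(-bZ_2)\oplus\mathcal O(-cZ_3)\to\mathcal O\}. \tag{2.7}$$
These maps are onto. For $P\in\Delta$ and $j\ge\sigma-1$ the numbers $j-a$, $j-b$, $j-c$ are at least $-1$. Hence
$$H^1(\mathcal E(P)(j))=Q(P)^j\otimes{\bf Z}_{(p)}. \tag{2.8}$$

In any system the bundles $\bar{\mathcal F}(P)$ have a common generic fibre $V$, and $\bar{\mathcal F}(P+e_\nu)$ has colength 1 in $\bar{\mathcal F}(P)$. A line $\ell\subset V$ cuts out line subbundles $\mathcal L(P)=\ell\cap\bar{\mathcal F}(P)$. The function
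$$f_\ell(P)=2\deg\mathcal L(P)+a+b+c$$
has three properties.

(i) It changes by $\pm1$ between neighbouring integer points, since $\mathcal L(P+e_\nu)$ has colength 0 or 1 in $\mathcal L(P)$.

(ii) It is a sum of three functions, each depending on one coordinate. Indeed, the stalk of $\mathcal L(P)$ at $\bar Z_\nu$ depends only on the $\nu$-th coordinate, and the other stalks do not depend on $P$.

(iii) Wherever it is non-negative, it equals the gap of $\mathcal F(P)$.

The preimages $\mathcal F'(P)\subset\mathcal F(P)$ of the $\mathcal L(P)$ again form a system, which we call the *modification along $\ell$*. To see this, choose a local basis $u_1,u_2$ of $\mathcal F(P)$ such that $\bar u_1$ generates $\mathcal L(P)$. Then $u_1,pu_2$ is a local basis of $\mathcal F'(P)$. The degree is unchanged, since it can be read over ${\bf Q}$. The required inclusions and equalities hold because $\mathcal F'(P)$ consists of the sections of $\mathcal F(P)$ whose image in $V$ lies in $\ell$.

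*C. Calculation of the torsion.*

For an integer point $P\in\Delta$ let $H$ be the module (2.8) for the least integer $j\ge\sigma-1$. For $k\geq 1$ put
$$g_k(P)=2\dim(p^{k-1}H/p^kH)+\begin{cases}0&P\text{ even,}\\1&P\text{ odd.}\end{cases}$$
This sequence is non-increasing in $k$. Call a system *$k$-adapted at $P$* if
$$H^1(\mathcal F(P)(j))\cong p^{k-1}H^1(\mathcal E(P)(j))\qquad\text{for all }j\ge\sigma-1.$$
By (2.6), the gap of $\mathcal F(P)$ is then $g_k(P)$. The system $\mathcal E$ is 1-adapted everywhere. By Lemma 2.5, if a system is $k$-adapted at $P$ and $f_\ell(P)\ge0$, then its modification along $\ell$ is $(k+1)$-adapted at $P$. For a single $P$ such an $\ell$ always exists. So $k$-adapted systems at $P$ exist for all $k$, and (2.6) gives
$$\dim\big(p^{k-1}Q(P)^j/p^kQ(P)^j\big)=(g_k(P)/2-(j+1-\sigma))_+,\qquad j\ge\sigma-1. \tag{2.9}$$
This is a form of the reduction to the middle degree in [8]. It remains to find the $g_k$.

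Consider all $p^s$-octahedra in $\Delta$ with $s\ge1$. Any two are nested or disjoint, and by (2.2) a point lies in only finitely many. The *depth* of such an octahedron is the number of them which contain it, itself included. Distinct octahedra of equal depth are disjoint.

Put $G_k(P)=\delta_n(P)$ if $P$ lies in an $n$-octahedron of depth $k$, and $G_k(P)=0$ if it lies in no octahedron of depth $k$. Thus $G_k$ is the distance to the complement of the union of the octahedra of depth $k$. It is 1-Lipschitz in $P$ and non-increasing in $k$. Lemma 2.4 says that
$$\sum_kg_k(P)=\sum_kG_k(P)\qquad\text{for even }P\in\Delta. \tag{2.10}$$
The main step is to show that this equality holds term by term.

**Proposition 2.6.** *For every integer point $P\in\Delta$ we have $g_k(P)=G_k(P)$, except when $P$ is odd and $G_k(P)=0$. In that case $g_k(P)=1$.*

*Proof:* We prove two statements together by induction on $k$.

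(1) The equality $g_k=G_k$ holds at all even points of $\Delta$, and at all integer points of octahedra of depth $k$.

(2) For each octahedron of depth $k$ there is one system which is $(k+1)$-adapted at all integer points of its closure.

a) By (2.10) and the inductive assumption, $\sum_{i\ge k}g_i=\sum_{i\ge k}G_i$ at even points. Both sequences are non-negative and non-increasing. So at an even point $g_k$ is positive if and only if the point lies in an octahedron of depth $k$. This proves (1) outside these octahedra.

b) Let $\Omega$ be an $n$-octahedron of depth $k$ with centre $nv$. By a), $g_k$ is positive at the even points of $\Omega$. It is positive at the odd points by definition. The integer points of the boundary of $\Omega$ are even by (2.1), and they lie in no octahedron of depth $k$. So $g_k$ vanishes on the boundary.

c) There is a system $\mathcal F$ which is $k$-adapted at all integer points of the closure of $\Omega$. For $k=1$ take $\mathcal E$. For $k>1$ apply (2) to the octahedron of depth $k-1$ containing $\Omega$.

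Choose $\ell$ with $f_\ell(nv)=g_k(nv)$. If $f_\ell=g_k$ at an integer point of $\Omega$, then $f_\ell$ is positive there. By (i) it is non-negative at the neighbouring points, and by (iii) it equals $g_k$ at these points. Moving outwards from the centre, we find that $f_\ell=g_k$ at all integer points of the closure. The modification of $\mathcal F$ along $\ell$ now proves (2).

d) By (ii) we can write
$$f_\ell(nv+(h_1,h_2,h_3))=\varphi_1(h_1)+\varphi_2(h_2)+\varphi_3(h_3).$$
For $0\le h<n$ the point $nv+(\pm h,n-1-h,0)$ lies in $\Omega$, and its neighbour $nv+(\pm(h+1),n-1-h,0)$ lies on the boundary. Between them $f_\ell$ falls from a positive value to $0$. By (i),
$$\varphi_1(\pm(h+1))=\varphi_1(\pm h)-1.$$
The same holds for $\varphi_2$ and $\varphi_3$. Hence $f_\ell(P)+\|P-nv\|$ is constant on the integer points of the closure, and the boundary values show that the constant is $n$. So $g_k=G_k$ on $\Omega$, which completes the induction.

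e) Finally, let $P$ be odd with $G_k(P)=0$. The point $P'=P+e_1$ is even and lies in $\Delta$. The number $G_k(P')$ is at most 1, and it is even by (2.1). Thus $g_k(P')=G_k(P')=0$. The least integer $j\geq\sigma-1$ is the same for $P$ and $P'$, and $Q(P)^j$ is a quotient of $Q(P')^j$. Therefore $g_k(P)=1$. ∎

**Proof of Theorem 2.2:** Graded automorphisms of ${\bf Z}[x,y]$ permute $x,y,x+y$ arbitrarily up to sign. So if $P\notin\Delta$, we may assume $c>a+b$. Then $Q(P)={\bf Z}[x,y]/(x^a,y^b)$, which is torsion-free.

Let $P\in\Delta$. Multiplication in ${\bf Z}[x,y]/(x^a,y^b)$ pairs the degrees $j$ and $a+b-2-j$ perfectly. Hence $Q(P)^j$ and $Q(P)^{2\sigma-2-j}$ are cokernels of mutually transposed matrices, and their torsion subgroups are isomorphic. We may therefore assume $j\ge\sigma-1$.

By Proposition 2.6 we can replace $g_k$ by $G_k$ in (2.9), since in the exceptional case both give $0$. The right side of (2.9) then counts the $i\ge1$ for which $G_k(P)\ge2i+2(j+1-\sigma)$. These are exactly the $i$ for which (2.3) is at least $k$. A finitely generated ${\bf Z}_{(p)}$-module is determined by the dimensions (2.9), so the theorem follows. ∎

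**Corollary 2.7.** *Let $a,b\geq 1$, $a+b=N$, and $2n+r=N-2$ with $n,r\geq 0$. Then $\Lambda$ annihilates $Q(a,b,r)^{n+r}$. In other words, (1.7) holds.*

*Proof:* The point $P=(a,b,r)$ is even, and $n+r=\sigma-1$. If $P\in\Delta$, the group is finite by (2.5), and its exponent is $t_1$. By (2.2), $\delta_{p^s}(P)\ge2$ implies $p^s\le N-2$. So $t_1$ divides $\Lambda$.

If $P\notin\Delta$, we may assume $a>b+r$. Then $Q(P)={\bf Z}[x,y]/(y^b,(x+y)^r)$ vanishes in degrees greater than $b+r-2$, and in particular in degree $\sigma-1$. ∎

**Corollary 2.8.** *Let $C$ be an $N$-complex of Abelian groups such that all $T_l(C)_i$ are free, and let $1\le r\le N-2$. Then ${}_rH_m({\bf H}(C))$ is the direct sum of a free Abelian group and the group*
$$\bigoplus_{l,i}T_l(C)_i\otimes\operatorname{Tors}Q(N-l,\ l,\ N-1-r)^{2i-l-m}, \tag{2.11}$$
*whose terms are given by Theorem 2.2.*

*Proof:* By (1.6) it suffices to treat $B_l$. Since $B_l/\operatorname{Ker}(D^r)$ is torsion-free, $\operatorname{Ker}(D^r)/\operatorname{Im}(D^{N-1-r})$ has the same torsion as $B_l/\operatorname{Im}(D^{N-1-r})$. ∎

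The rank of the free part is given by (1.3) for ${\bf H}(C\otimes{\bf Q})$ together with Theorem 1.2.

## §3. Characteristic $p$.

In this section $\mathcal A$ is linear over ${\bf F}_p$. We now also admit octahedra of size $p^0=1$. Let $P=(a,b,c)\in\Delta$ be an integer point, and let $n$ be the largest power $p^s$, $s\geq 0$, with $\delta_n(P)>0$. Proposition 2.6 for $k=1$ says that the gap of $\mathcal E(P)$ is
$$g(P)=\delta_n(P),\qquad\text{or }g(P)=0\text{ if there is no such }n. \tag{3.1}$$
This is Han's theorem [9]. Put $\varepsilon(P)=\delta_n(P)$ if $n$ exists and divides $c$. In all other cases, including $P\notin\Delta$, put $\varepsilon(P)=0$.

**Theorem 3.1.** *Let $C$ be an $N$-complex in $\mathcal A$, and let $1\le r\le N-2$. Then $T_r({\bf H}(C))_m$ has a natural finite filtration whose $k$-th quotient, $k\geq 0$, is the direct sum of the objects $T_l(C)_i$ with*
$$2i-l=m+k,\qquad|N-1-r-2k|<\varepsilon(N-l,\ l,\ r). \tag{3.2}$$

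The proof uses the following description of a graded Jordan form.

**Lemma 3.2.** *Let $a,b\ge 1$, $a+b=N$ and $1\le r\le N-2$. The operator $D=x+y$ on $B={\bf F}_p[x,y]/(x^a,y^b)$ has one Jordan block of length $r$ starting in degree $k\geq 0$ if $|N-1-r-2k|<\varepsilon(a,b,r)$, and has none otherwise.*

*Proof:* Suppose first that $r\le|a-b|$, say $a\ge b+r$. Then $\varepsilon(a,b,r)=0$. The module $B/D^{r+1}B={\bf F}_p[y,D]/(y^b,D^{r+1})$ is free over ${\bf F}_p[D]/(D^{r+1})$, so there are no blocks of length $r$.

In the remaining case the points $(a,b,r)$ and $(a,b,r\pm1)$ lie in $\Delta$. Let $g$ and $g_\pm$ be their gaps, so that $|g_\pm-g|\le 1$. Put $q_c(j)=\dim(B/D^cB)^j$. The number of blocks in question is
$$\mu=q_r(k+r-1)+q_r(k+r)-q_{r-1}(k+r-1)-q_{r+1}(k+r).$$
Taking global sections in (2.7) modulo $p$, we find for $j\geq 0$
$$q_c(j)=(j+1)-(j+1-a)_+-(j+1-b)_+-(j+1-c)_++w+\max(|w|,\,g(a,b,c)/2),$$
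where $w=j+1-\sigma$. Everything except the maxima cancels in $\mu$. With $h=N-1-r-2k$ we get
$$2\mu=\max(|h-1|,g)+\max(|h+1|,g)-\max(|h|,g_-)-\max(|h|,g_+).$$

The numbers $h$ and $g$ have opposite parity. If $|h|>g$, then $\mu=0$. If $|h|<g$, then $2\mu=2g-g_--g_+$. In this case let $nv$ be the centre of the largest octahedron containing $(a,b,r)$. By (3.1), the gap equals $n-\|P-nv\|$ on the closure of this octahedron. So $\mu=1$ if $r=nv_3$, and $\mu=0$ otherwise. Since $|r-nv_3|<n$, the condition $r=nv_3$ means that $n$ divides $r$. ∎

**Proof of Theorem 3.1:** Put $K^k=\operatorname{Ker}(D^r)\cap F^k$, and filter $T_r({\bf H})$ by the images of the $K^k$. Let $\operatorname{gr}{\bf H}=\bigoplus_n F^n/F^{n+1}$, with the differential induced by $D$, which raises $n$ by one.

There are two natural maps from $K^k$. One goes onto the $k$-th quotient of our filtration. The other goes to the part $n=k$ of $T_r(\operatorname{gr}{\bf H})$. We claim that the second map is also onto and that the two kernels coincide.

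This can be checked after an exact faithful embedding, into ${\bf F}_p$-vector spaces, of a small Abelian subcategory containing the $C_i$. There Remark 1.6 identifies ${\bf H}$ with $\operatorname{gr}{\bf H}$, and the claim is clear. It remains to calculate $T_r(\operatorname{gr}{\bf H})$, and Lemmas 1.5 and 3.2 give (3.2). ∎

Kapranov's theorem for $N=3$ is the vanishing of $T_r({\bf H}(C))$ for $r\equiv N\pmod 2$. By Theorem 1.2 this vanishing holds for all $N$ in characteristic $0$. We can now say exactly when it holds in characteristic $p$.

**Corollary 3.3.** *Let $N\ge3$, and let $\mathcal A\neq 0$ be linear over ${\bf F}_p$. The following are equivalent.*

*(a) $T_r({\bf H}(C))=0$ for all $N$-complexes $C$ in $\mathcal A$ and all $r\equiv N\pmod2$.*

*(b) Either $p=2$ and $N$ is odd, or $p$ is odd and $N/\gcd(N,2)$ has only one non-zero digit in base $p$.*

*Proof:* A string of $l$ copies of a non-zero object, joined by identity maps, has $T_l\neq 0$. So by Theorem 3.1, (a) fails exactly when $\varepsilon(N-l,l,r)>0$ for some $l$ and some $r\equiv N\pmod 2$ with $1\le r\le N-2$. We show that this is equivalent to the existence of $n=p^s$ and $t\ge1$ with
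$$nt\equiv N\pmod 2,\qquad2\le N-nt\le2n-2. \tag{3.3}$$

Suppose $\varepsilon(N-l,l,r)>0$, and let $nv$ be the centre of the corresponding octahedron. Then $r=nv_3$, and $\varepsilon\ge2$ by (2.1). Hence $|N-n(v_1+v_2)|\le n-2$. The number $t=v_1+v_2-1$ has the parity of $v_3$, so it satisfies (3.3).

Conversely, given (3.3), the point $P=(N-n,n,nt)$ lies in the $n$-octahedron with centre $n(t,1,t)$. Let the largest octahedron containing $P$ have size $n'$ and centre $n'v'$. It contains $n(t,1,t)$, and $|n-n'v_2'|\ge n'-n$. Hence $|nt-n'v_3'|<n$. Both terms are multiples of $n$, so $nt=n'v'_3$. Thus $\varepsilon(P)>0$.

For $p=2$, (3.3) forces $N$ to be even, and for even $N$ it holds with $n=2$. For odd $p$ and a given $n$, a suitable $t$ exists exactly when $n$ is smaller than $N/\gcd(N,2)$ and does not divide it. No power of $p$ has this property precisely when (b) holds. ∎
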